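\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{fact}[mydef]{Fact}
\newtheorem{remark}[mydef]{Remark}
\newtheorem{cor}[mydef]{Corollary}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}

\begin{document}

\parindent 0pt
\parskip 5pt

\title{Total Morley sequences without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that, in any first-order theory, every type over every set has a total Morley sequence for bounded ultraimaginary independence. Hanson had obtained this from an Erd\H{o}s cardinal. Our construction uses only Ramsey's theorem, compactness, and the fundamental order. Two copies of the resulting sequence that have the same type over a model are linked by four indiscernible concatenations, and four is optimal. For countable theories, the existence theorem is equivalent to $\ACAp$ over $\WKL$. The existence of Morley sequences in simple theories is equivalent to $\ACA$, which answers a question of Vasey.
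\end{abstract}


\keywords{Morley sequences; Ultraimaginaries; Fundamental order; Lascar strong types; Reverse mathematics}

\maketitle

\section{Introduction}

Shelah \cite{sh93} constructed Morley sequences in simple theories by applying the Erd\H{o}s-Rado theorem to very long independent sequences. Grossberg, Iovino and Lessmann \cite{primer}, and later Baldwin \cite{baldwin}, asked whether the theory of forking really depends on so much set theory. Vasey \cite{vasey} showed that Ramsey's theorem and compactness suffice.\footnote{Baldwin's question was also answered by Tsuboi \cite{tsuboi}.} He asked for the exact proof-theoretic strength of the existence of Morley sequences, in the spirit of Harnik's work on stable theories \cite{harnik}.

In an arbitrary theory, a type may fork over its own domain, and then it has no Morley sequence. There is a substitute that does not mention forking, also due to Shelah \cite[Definition 5.1]{sh93}. For infinite sequences $\bI$ and $\bJ$, write $\bI \lhd \bJ$ if their concatenation is indiscernible over $A$. An $A$-indiscernible sequence is \emph{based on $A$} if its conjugates over $A$ lie in boundedly many classes of the equivalence relation generated by $\lhd$. Morley sequences in simple theories have this property, and so do sequences generated by invariant types. Hanson \cite{hanson} identified the sequences based on $A$ with the total Morley sequences for bounded ultraimaginary independence. He proved that every type has one, provided there is a sufficiently large Erd\H{o}s cardinal \cite[Theorem 4.22]{hanson}.

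The question of how much set theory is needed thus returns in a stronger form, since it was left open whether this theorem is provable in ZFC at all (see \cite[Introduction]{hanson} and \cite[Section 4]{hanson-split}). Hanson \cite{hanson-split} proved it in ZFC for $k$-ary theories, and from a $k$-ineffable cardinal for theories with bounded $k$-splitting. Watson \cite{watson} recently removed the large cardinal from the latter case. These arguments select an infinite indiscernible subsequence from a long sequence. In general, even in dependent theories, such a selection does require an Erd\H{o}s cardinal \cite{kpsh}.

We prove Hanson's theorem in ZFC for all theories (Theorem \ref{main}), and without the Erd\H{o}s-Rado theorem. We also obtain a uniform bound. Every tuple begins an $A$-indiscernible sequence $\bI$ such that, whenever $\bI'$ has the same type as $\bI$ over some model containing $A$, there are sequences $\bJ_0$, $\bK$, $\bJ_1$ with
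\[
\bI \lhd \bJ_0 \rhd \bK \lhd \bJ_1 \rhd \bI'.
\]
Hanson had found this configuration for tree Morley sequences over models of $\mathrm{NSOP}_1$ theories. We show that three steps are not enough in general (Theorem \ref{sharp}). We then determine which axioms are needed in the countable case. The existence of total Morley sequences is equivalent to $\ACAp$ (Theorem \ref{strength}), while the statement in Vasey's question is equivalent to $\ACA$ (Theorem \ref{simple-strength}).

From \cite{vasey} we take the idea of expressing independence by a partial type, so that it survives an application of Ramsey's theorem. There, the partial type comes from dual finite character of forking, which holds only in simple theories. Ours comes from the fundamental order of Lascar and Poizat \cite{lp}. The extremal classes of this order in unstable theories, and their connection with Lascar strong types, have been studied by Hrushovski \cite{patterns}. The new step is to choose one extremal class of $n$-tuples for each $n$ in such a way that they all fit into a single indiscernible sequence.

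\section{Preliminaries}

Throughout, $T$ is a complete first-order theory with monster model $\C$, and $A$ is a small set which may contain hyperimaginaries. All other sets and tuples are small and consist of real elements. Tuples may be infinite, and sets are enumerated when needed. A \emph{model} is a small $N \prec \C$ such that every automorphism fixing $N$ pointwise fixes $A$. We write $a \equiv_A b$ if some automorphism fixing $A$ sends $a$ to $b$. This relation is type-definable over any model \cite{hkp}.

A \emph{condition} is an $A$-invariant relation in finitely many variables whose complement is type-definable. For every model $N$, a condition is a union of $N$-definable sets. Conditions are only needed to accommodate hyperimaginaries: if $A$ is real, one can read ``formula over $A$'' for ``condition'' everywhere.

We use two standard facts about a model $N$. First, a partial type that is finitely satisfiable in $N$ extends to a complete type, over any larger set, that is finitely satisfiable in $N$. Second, if $\tp(B/Ndd')$ is finitely satisfiable in $N$ and $d \equiv_N d'$, then $Bd \equiv_N Bd'$, and so $Bd \equiv_A Bd'$.

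\begin{mydef}\label{total-def}
For infinite sequences $\bI$ and $\bJ$, write $\bI \lhd \bJ$ if the concatenation $\bI + \bJ$ is indiscernible over $A$. A \emph{walk of length $n$} is a list $\bI_0, \ldots, \bI_n$ of infinite sequences such that for each $i < n$, either $\bI_i \lhd \bI_{i+1}$ (a \emph{forward} step) or $\bI_{i+1} \lhd \bI_i$.

An $A$-indiscernible sequence $\bI = \langle b_i \mid i < \omega \rangle$ is a \emph{total Morley sequence over $A$} if for every model $N$ and every $\bI' \equiv_N \bI$, there is a walk from $\bI$ to $\bI'$.
\end{mydef}

By invariance, such an $\bI$ is joined by a walk to every sequence with the same Lascar strong type over $A$. The next fact shows that our terminology agrees with Hanson's; our proofs do not use it. Here $\operatorname{bdd}^u(X)$ is the class of ultraimaginaries (classes of invariant equivalence relations) with boundedly many conjugates over $X$.

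\begin{fact}[\cite{hanson}, Theorem 4.9]\label{hanson-fact}
The following are equivalent for an $A$-indiscernible sequence $\bI = \langle b_i \mid i < \omega \rangle$:
\begin{enumerate}
\item $\bI$ is joined by a walk to every sequence with the same Lascar strong type over $A$.
\item $\bI$ is based on $A$ in the sense of Shelah.
\item $\operatorname{bdd}^u(A\bJ) \cap \operatorname{bdd}^u(A\bK) = \operatorname{bdd}^u(A)$ whenever $\bJ + \bK$ has the same Ehrenfeucht-Mostowski type as $\bI$ over $A$.
\end{enumerate}
\end{fact}

Indiscernibles will be obtained from the usual consequence of Ramsey's theorem and compactness:

\begin{fact}[\cite{tz}, Lemma 5.1.3]\label{ramsey}
For any set $B$ and any infinite sequence, there is a $B$-indiscernible sequence, of any prescribed infinite order type, whose increasing tuples satisfy each formula over $B$ that holds of all increasing tuples of the given sequence.
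\end{fact}

\section{Total Morley sequences in arbitrary theories}\label{main-sec}

We begin with the fundamental order.

\begin{mydef}
For a tuple $a$ and a set $B$, let $[a/B]$ be the set of conditions $\phi(x;y)$ such that $\phi(c;a)$ holds for some finite tuple $c$ from $B$. Here $y$ is a fixed tuple of variables for $a$, and $x$ ranges over finite, possibly empty, tuples of parameter variables.

A \emph{class} is a set of the form $[a/N]$ where $N$ is a model. It is \emph{minimal} if it does not properly contain another class in the variables $y$.
\end{mydef}

Minimal classes correspond to the types that are maximal in the convention of \cite{lp}.

\begin{remark}\label{basic}
Conditions are unions of definable sets over any model. This has two consequences:
\begin{enumerate}
\item\label{closed} For any set $C$ of conditions, the property $[a/B] \subseteq C$ of the tuple $aB$ is type-definable over any model.
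\item\label{coheir} If $\tp(B/NDd)$ is finitely satisfiable in the model $N$, then $[d/BD] \subseteq [d/ND]$.
\end{enumerate}
\end{remark}

The next three lemmas are versions of familiar properties of the fundamental order. We prove them in the form we need.

\begin{lem}\label{left}
Assume $[a/B] \subseteq [d/N]$, where $N$ is a model. For any set $D$, there is $B'$ such that $B'd \equiv_A Ba$ and $\tp(B'/NDd)$ is finitely satisfiable in $N$. In particular, $d \equiv_A a$.
\end{lem}
\begin{proof}
Let $\Sigma(z,y)$ be a partial type over $N$, closed under conjunction, expressing $zy \equiv_A Ba$. It is enough to show that $\Sigma(z,d)$ is finitely satisfiable in $N$. Given $\theta \in \Sigma$, let $\phi(z;y)$ say that every $A$-conjugate of $zy$ satisfies $\theta$. This relation is $A$-invariant and involves only the variables of $\theta$. Its complement is a projection of a type-definable set, so it is a condition. It holds of $Ba$, hence belongs to $[d/N]$. Thus some $c$ in $N$ satisfies $\phi(c;d)$, and so $\theta(c,d)$.
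\end{proof}

\begin{lem}\label{right}
Assume $[a/B] \subseteq C$, where $C$ is a class. For any model $M$, there is $a'$ such that $Ba' \equiv_A Ba$ and $[a'/M] \subseteq C$.
\end{lem}
\begin{proof}
Write $C = [d/N]$ and take $B'$ as in Lemma \ref{left}, with $D = \emptyset$. Let $\Sigma(z,w)$ be a partial type over $N$, closed under conjunction, expressing $zw \equiv_A BM$. Since $B' \equiv_A B$, the formula $\exists w\, \theta(z,w)$ is in $\tp(B'/Nd)$ for each $\theta \in \Sigma$. Hence $\Sigma(z,w) \cup \tp(B'/Nd)$ is finitely satisfiable in $N$.

Let $B''M'$ realize a completion of this type over $Nd$ that is finitely satisfiable in $N$. Then $B''d \equiv_A Ba$, and $[d/M'] \subseteq C$ by Remark \ref{basic}(\ref{coheir}). Let $a'$ be the image of $d$ under an automorphism fixing $A$ and sending $B''M'$ to $BM$.
\end{proof}

\begin{lem}\label{minimal}
Every class contains a minimal class. If $C$ is a minimal class and $M$ is any model, then $C = [a/M]$ for some $a$.
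\end{lem}
\begin{proof}
By Lemma \ref{right} with $B = \emptyset$, the partial type expressing $[y/M] \subseteq C$ is consistent for every class $C$. This gives the second statement. By compactness, it also shows that the intersection of a chain of classes contains a class. Now apply Zorn's lemma.
\end{proof}

We would like an indiscernible sequence in which each final segment has a minimal class over what precedes it. Minimality need not be preserved by Fact \ref{ramsey}, but containment in a \emph{fixed} minimal class is. We therefore choose the classes before the sequence. They have to be compatible in the following sense.

Fix a tuple $b$ and tuples of variables $y_0, y_1, \ldots$ of the same length and sorts as $b$. An \emph{$n$-class} is a class in the variables $y_0 \ldots y_{n-1}$.

\begin{mydef}\label{follows}
Let $C$ be an $n$-class. An $(n+1)$-class $C' = [a_0 \ldots a_n/N]$ \emph{follows} $C$ if:
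\begin{enumerate}
\item\label{faces} All increasing $n$-tuples from $a_0, \ldots, a_n$ have the same type over $N$.
\item\label{tail} $[a_1 \ldots a_n/Na_0] \subseteq C$.
\end{enumerate}
\end{mydef}

The two requirements say exactly that $C'$ is disjoint from the set $\Omega(C)$ consisting of:
\begin{itemize}
\item The formulas $\theta(x;s) \land \neg\theta(x;t)$, where $\theta$ has no parameters and $s$, $t$ are increasing $n$-tuples from $y_0, \ldots, y_n$.
\item The conditions $\phi(x, v; y_1 \ldots y_n)$, where $\phi(x,x';y_0 \ldots y_{n-1}) \notin C$ and $v$ is a finite tuple of variables from $y_0$.
\end{itemize}
So the definition depends only on $C'$. Moreover, if $C'$ follows $C$, then so does every class contained in $C'$.

\begin{mydef}
Let $C$ be an $n$-class, $n \geq 1$, and let $M$ be a model. A sequence $\langle a_i \mid i \in I \rangle$ is \emph{$C$-good over $M$} if
\[
[a_{i_0} \ldots a_{i_{n-1}} / M a_{<i_0}] \subseteq C \quad \text{for all } i_0 < \ldots < i_{n-1} \text{ in } I.
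\]
\end{mydef}

Goodness passes to subsequences. By Remark \ref{basic}(\ref{closed}), it is expressed by a partial type over $M$. The next lemma, which builds good sequences from right to left, is the main step.

\begin{lem}\label{key}
Let $C$ be a minimal $n$-class, $n \geq 0$, and let $C'$ be a minimal class that follows $C$. For any model $M$, there is an infinite $M$-indiscernible sequence that is $C'$-good over $M$. Consequently, some minimal class follows $C'$.
\end{lem}
\begin{proof}
We first show by induction that there are $C'$-good sequences over $M$ of every finite length $m \geq n+1$. By Lemma \ref{minimal}, choose $e_0, \ldots, e_n$ with $[e_0 \ldots e_n/M] = C'$. This is a good sequence of length $n+1$.

Assume $a_1, \ldots, a_m$ is $C'$-good over $M$, with $m \geq n+1$. The class over $M$ of each of its increasing $(n+1)$-tuples is contained in $C'$, so it follows $C$. By Definition \ref{follows}(\ref{faces}), two increasing $n$-tuples whose index sets differ by the exchange of one element have the same type over $M$. Hence \emph{all} increasing $n$-tuples from $a_1, \ldots, a_m$ have the same type over $M$.

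Let $d := a_2 \ldots a_{n+1}$. Definition \ref{follows}(\ref{tail}), applied to $a_1 \ldots a_{n+1}$, gives $[d/M] \subseteq C$. Since $C$ is minimal, equality holds. Therefore
\[
[e_1 \ldots e_n/Me_0] \subseteq C = [d/M].
\]
By Lemma \ref{left}, there are $M'$ and $a_0$ such that
\[
M' a_0\, d \equiv_A M e_0\, e_1 \ldots e_n
\]
and $\tp(M'a_0/Ma_1 \ldots a_m)$ is finitely satisfiable in $M$. We claim that $a_0, \ldots, a_m$ is $C'$-good over the model $M'$. Let $i_0 < \ldots < i_n \leq m$.

If $i_0 = 0$, then $a_{i_1} \ldots a_{i_n} \equiv_M d$. By finite satisfiability,
\[
M' a_0 a_{i_1} \ldots a_{i_n} \equiv_A M' a_0 d \equiv_A M e_0 \ldots e_n,
\]
so $[a_0 a_{i_1} \ldots a_{i_n}/M'] = C'$. If $i_0 > 0$, then by Remark \ref{basic}(\ref{coheir}) and the induction hypothesis,
\[
[a_{i_0} \ldots a_{i_n}/M' a_0 a_1 \ldots a_{i_0 - 1}] \subseteq [a_{i_0} \ldots a_{i_n}/M a_1 \ldots a_{i_0 - 1}] \subseteq C'.
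\]
This proves the claim. Applying an automorphism that fixes $A$ and sends $M'$ to $M$, we get a good sequence over $M$ of length $m+1$.

By compactness, there is an infinite $C'$-good sequence over $M$. By Fact \ref{ramsey}, there is one, say $\langle a_i \mid i < \omega \rangle$, that is also $M$-indiscernible. The class $[a_0 \ldots a_{n+1}/M]$ follows $C'$: the first requirement holds by indiscernibility, and the second by goodness. Any minimal class contained in it follows $C'$ as well.
\end{proof}

\begin{thm}\label{minimal-seq}
For any tuple $b$ and any model $M$, there are sequences $\bI$ and $\bJ$ of order type $\omega$, consisting of $A$-conjugates of $b$, such that $\bI + \bJ$ is $M$-indiscernible and $[\bJ/M\bI] = [\bJ/M]$ is a minimal class.
\end{thm}
\begin{proof}
Every nonempty condition is satisfied in every model, so there is only one $0$-class $C_0$, and every $1$-class follows it. Let $C_1 \subseteq [b/M]$ be a minimal class. Using Lemma \ref{key} repeatedly, choose minimal $n$-classes $C_n$ such that $C_{n+1}$ follows $C_n$ for all $n$. By the same lemma, for each $n \geq 1$ there is an infinite $M$-indiscernible sequence that is $C_n$-good over $M$.

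Write $C_{n+1} = [e_0 \ldots e_n/M]$. By Definition \ref{follows},
\[
[e_0 \ldots e_{n-1}/M] = [e_1 \ldots e_n/M] \subseteq C_n.
\]
Thus each condition in $C_{n+1}$ that does not involve $y_n$ belongs to $C_n$. It follows that a $C_{n+1}$-good sequence with no last element is $C_n$-good. By compactness, there is an $M$-indiscernible sequence $\bI + \bJ$ of order type $\omega + \omega$ that is $C_n$-good over $M$ for all $n \geq 1$. Its terms are $A$-conjugates of $b$, by $C_1$-goodness and the last part of Lemma \ref{left}.

By goodness, each condition in $[\bJ/M\bI]$ whose $y$-variables are among $y_0 \ldots y_{n-1}$ lies in $C_n$. Suppose that $N$ is a model and $[\bJ'/N] \subseteq [\bJ/M\bI]$. Then the class over $N$ of the first $n$ terms of $\bJ'$ is contained in $C_n$, hence equal to it. So
\[
[\bJ/M\bI] \subseteq \bigcup_{n \geq 1} C_n \subseteq [\bJ'/N].
\]
Thus every class contained in $[\bJ/M\bI]$ is equal to it. As $[\bJ/M]$ is such a class, the result follows.
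\end{proof}

These sequences are the ones we are looking for:

\begin{thm}[Existence of total Morley sequences]\label{main}
For any tuple $b$, there is a total Morley sequence $\bI = \langle b_i \mid i < \omega \rangle$ over $A$ with $b_0 = b$. Moreover, $\bI$ can be chosen so that for every model $N$ and every $\bI' \equiv_N \bI$, there are $\bJ_0$, $\bK$, $\bJ_1$ with
\[
\bI \lhd \bJ_0 \rhd \bK \lhd \bJ_1 \rhd \bI'.
\]
\end{thm}
\begin{proof}
Take $M$, $\bI$, $\bJ$ as in Theorem \ref{minimal-seq}. After moving them by an automorphism fixing $A$, we may assume that $\bI$ begins with $b$. The class $C := [\bJ/M]$ is minimal and contains $[\bJ/\bI]$.

Let $\sigma$ be an automorphism fixing a model $N$ pointwise, and let $\bI' = \sigma(\bI)$. By Lemma \ref{right}, there is $\bJ_0$ such that $\bI\bJ_0 \equiv_A \bI\bJ$ and $[\bJ_0/N] \subseteq C$. Put $\bJ_1 := \sigma(\bJ_0)$, so that $\bI'\bJ_1 \equiv_A \bI\bJ$.

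By minimality, $[\bJ_0/N] = C \supseteq [\bJ/\bI]$. Lemma \ref{left} now gives $\bK$ such that $\bK\bJ_0 \equiv_A \bI\bJ$ and $\tp(\bK/N\bJ_0\bJ_1)$ is finitely satisfiable in $N$. Since $\bJ_0 \equiv_N \bJ_1$, we also have $\bK\bJ_1 \equiv_A \bI\bJ$. So each of the four required concatenations is an $A$-conjugate of $\bI + \bJ$, and hence is indiscernible over $A$.
\end{proof}

The proof also gives a bounded generation statement for automorphisms. When $b$ enumerates a model, it is a quantitative form of Hanson's full existence theorem for bounded ultraimaginary independence \cite[Section 3]{hanson}.

\begin{cor}\label{five}
Let $\bI$ and $\bJ$ be as in Theorem \ref{minimal-seq}. Let $G := \operatorname{Aut}(\C/A\bI)$ and $H := \operatorname{Aut}(\C/A\bJ)$. Every automorphism $\sigma$ that fixes some model pointwise belongs to $GHGHG$.
\end{cor}
\begin{proof}
In the notation of the previous proof, the six pairs
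\[
\bI\bJ, \quad \bI\bJ_0, \quad \bK\bJ_0, \quad \bK\bJ_1, \quad \sigma(\bI)\bJ_1, \quad \sigma(\bI)\sigma(\bJ)
\]
are the images of $\bI\bJ$ under automorphisms $\tau_0, \ldots, \tau_5$ fixing $A$, where $\tau_0$ is the identity and $\tau_5 = \sigma$. The elements $\tau_i^{-1}\tau_{i+1}$ lie alternately in $G$ and $H$, and their product is $\sigma$.
\end{proof}

For a sequence generated by an $A$-invariant type, walks of length two are enough. In general, no choice of sequence improves on Theorem \ref{main}. Our example uses a double cover of the circular order; covers of the circle were used to produce large Lascar distances in \cite{clpz}.

\begin{thm}\label{sharp}
There are an $\aleph_0$-categorical theory and a pair $b$ with the following property, for $A = \emptyset$. For every indiscernible sequence $\bI = \langle b_i \mid i < \omega \rangle$ with $b_0 = b$, there are a model $N$ and $\bI' \equiv_N \bI$ such that no walk of length at most three joins $\bI$ to $\bI'$.
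\end{thm}
\begin{proof}
Let $S$ be a countable dense subset of $\mathbb{R}/2\mathbb{Z}$ in which no two points differ by $1$. Put $u \to v$ if $v - u \in (0,1)$ modulo $2$. This is the dense local order, a homogeneous tournament \cite{lachlan}. In particular, all its edges have the same type.

For an edge $e = (u,v)$ with $u \to v$, write $e \to x$ if $u \to x$ and $v \to x$. Define $x \to e$ similarly. A \emph{path} from an edge $e$ to an edge $e'$ is a list $e, x, x', e'$ in which each two consecutive entries are joined by an arrow in one direction or the other. Its \emph{parity} is the parity of the number of arrows that point forward.

We claim that for each edge $e$ of the monster model of $\operatorname{Th}(S)$ and each parity, there is an automorphism $\sigma$ fixing a model such that all paths from $e$ to $\sigma(e)$ have that parity.

For an edge $e = (u,v)$ of $S$, let $\gamma(e)$ be the arc $(v, u+1)$. Then $e \to x$ exactly when $x \in \gamma(e)$, and $x \to e$ exactly when $x \in \gamma(e) + 1$. By density, choose edges $e_k$, $k < \omega$, whose arcs are disjoint and lie in increasing order inside $(0,1)$. Let $k < l$. A path $e_k, x, x', e_l$ with $x \in \gamma(e_k)$ and $x' \in \gamma(e_l)$ has two forward arrows. Moving $x$ or $x'$ to the opposite arc reverses exactly two arrows. So all paths from $e_k$ to $e_l$ are even, and therefore all paths from $e_l$ to $e_k$ are odd.

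This is a first-order property of $e_k e_l$. By compactness, there is a sequence of edges with the same property that is so long that two of its terms have the same type over a given model. An automorphism over that model sending one to the other yields one parity, and its inverse yields the other. Since all edges are conjugate, the claim follows.

Let $T$ be the theory of two disjoint copies of $S$, in separate sorts, and let $b$ have one coordinate in each sort. Let $\bI$ be given. If one coordinate of $\bI$ is constant, its value is preserved along every walk. That value is moved by some automorphism $\sigma$ fixing a model, and we take $\bI' := \sigma(\bI)$.

Otherwise, in each coordinate the first two terms of $\bI$ form an edge $e$, in some order. Suppose that $\bI, \bI_1, \bI_2, \sigma(\bI)$ is a walk with $r$ forward steps. Picking one term from each of $\bI_1$ and $\bI_2$ gives, in each coordinate, a path from $e$ to $\sigma(e)$. This path has $r$ forward arrows if the arrows in that coordinate of $\bI$ point from earlier to later terms, and $3 - r$ otherwise. By the claim, we can choose $\sigma$ on the first sort so as to force $r$ to be even, and on the second sort so as to force $r$ to be odd. Then $\sigma$ fixes a model of $T$, and there is no walk of length three from $\bI$ to $\bI' := \sigma(\bI)$.

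Shorter walks are excluded too, because they can be lengthened. Indeed, by compactness a step $\bJ \lhd \bJ'$ can be replaced by $\bJ \lhd \bK \lhd \bJ'$, and a walk of length zero by one of length two.
\end{proof}

\section{Proof-theoretic strength}

We now work in second-order arithmetic \cite{simpson}. The base system is $\WKL$, which proves the completeness and compactness theorems for countable languages \cite[Theorem IV.3.3]{simpson}. Over this system, $\ACA$ is equivalent to the existence of the Turing jump $X'$ of every set $X$. The system $\ACAp$ asserts that every $X$ has an $\omega$-jump, that is, a sequence $\langle X_n \mid n < \omega \rangle$ with $X_0 = X$ and $X_{n+1} = X_n'$.

In this section, languages, models and parameter sets are countable, and $A$ is real and named by constants. A complete theory is deductively closed. A model comes with its elementary diagram, and a submodel is given by an elementary embedding. To choose a tuple in $\C$ means to pass to an elementary extension. The existence of a realization of a given set of formulas is thus a consistency statement. In particular it is arithmetical, so $\ACA$ allows induction on such statements.

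\begin{thm}\label{strength}
The following are equivalent over $\WKL$:
\begin{enumerate}
\item\label{s-aca} $\ACAp$.
\item\label{s-total} In every complete theory, every complete type in finitely many variables has a total Morley sequence.
\end{enumerate}
\end{thm}

Spelled out, (\ref{s-total}) asks for the complete type $\Phi$ of an indiscernible sequence of realizations of the given type, such that any two realizations of $\Phi$ with the same type over a submodel are joined by a walk in some elementary extension.

\begin{proof}[Proof that (\ref{s-aca}) implies (\ref{s-total})]
Fix $T$, a type $p$, and a model $M$. We follow Section \ref{main-sec}, with formulas as conditions. Call a set $\Omega$ of formulas $\phi(x;y)$ \emph{omissible} if $T$ contains
\[
\forall x_1 \ldots x_k\, \exists y \bigwedge_{i=1}^k \neg\phi_i(x_i;y)
\]
for every finite list $\phi_1, \ldots, \phi_k$ from $\Omega$, repetitions allowed. This is a $\Pi^0_1$ property of $T \oplus \Omega$. For any model $N$, it is equivalent to the existence of $a$ with $[a/N] \cap \Omega = \emptyset$. The minimal classes are therefore the complements of the maximal omissible sets.

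Given $\Omega$, run through all formulas, adding each one if the result is omissible. Let $\mu(\Omega)$ be the complement of the set obtained. It is uniformly computable from $(T \oplus \Omega)'$. If $\Omega$ is omissible, then $\mu(\Omega)$ is a minimal class disjoint from $\Omega$. Define
\[
C_1 := \mu(\{\neg\theta \mid \theta \in p\}), \qquad C_{n+1} := \mu(\Omega(C_n)).
\]
Since $\Omega(C_n)$ is uniformly computable from $C_n$, the whole sequence is computable from the $\omega$-jump of $T \oplus p$.

The rest of the argument takes place in $\ACA$. Lemmas \ref{left} and \ref{right} are applications of compactness to arithmetically defined sets of formulas. (To keep a type finitely satisfiable in $N$, add to it the negations of all formulas that have no solution in $N$.) Fact \ref{ramsey} needs only the finite Ramsey theorem and compactness. The induction in Lemma \ref{key} is on the statement that the elementary diagram of $M$ is consistent with a good sequence of length $m$. At the end of its induction step, instead of applying an automorphism, we interpret the constants for $M$ in the copy $M'$. So Lemma \ref{key} is provable in $\ACA$.

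Arithmetical induction now shows that for all $n \geq 1$, the set $C_n$ is a minimal class and $\Omega(C_n)$ is omissible. What remains of the proofs of Theorems \ref{minimal-seq} and \ref{main} is a fixed finite number of applications of compactness. In the latter, choose $\bJ_1$ so that $\bI'\bJ_1 \equiv_N \bI\bJ_0$.
\end{proof}

\begin{proof}[Proof that (\ref{s-total}) implies (\ref{s-aca})]
Fix a set $X$. We build a theory in which the type of $2^{n+1}$ terms of a total Morley sequence computes the jump of a set coded by the type of $2^n$ terms.

\emph{The language.} There are two sorts $P$ and $Q$, unary predicates $R_j$ on $P$, constants $c_t$ in $Q$, and functions $f_{n,e} \colon P^{2^n} \to Q$, for $j, t, n, e < \omega$. To a $2^n$-tuple $u$ from $P$, associate a set $Z_n(u)$ of natural numbers as follows, where $v$ and $w$ have length $2^n$:
\[
Z_0(u) := X, \qquad Z_{n+1}(vw) := \{ e \mid f_{n,e}(v) = f_{n,e}(w) \}.
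\]
Fix a coding of triples with $\langle n,e,s \rangle \geq s$, and assume that a computation of $s$ steps queries only numbers $\leq s$. If $t = \langle n,e,s \rangle$, let $H_{n,e,t}(u)$ be the quantifier-free formula saying that program $e$ with oracle $Z_n(u)$ halts in exactly $s$ steps. If $t$ is not of this form, let $H_{n,e,t}$ be false. These formulas are computable from $X$. Consider the axioms saying that the $c_t$ are distinct and that
\begin{equation}\label{axiom}
f_{n,e}(u) = c_t \leftrightarrow H_{n,e,t}(u) \quad \text{for all tuples $u$ from } R_{\max(n,e,t)}. \tag{$*$}
\end{equation}

\emph{The theory.} Let $L_k$ consist of the symbols whose indices are all less than $k$. The instances of (\ref{axiom}) with $n,e,t < k$ are $L_k$-sentences. Let $\mathcal{K}_k$ be the class of finite $L_k$-structures, with empty sorts allowed, that satisfy these instances and have distinct constants. This class is hereditary, and the size of a generated substructure is computably bounded in terms of the number of generators.

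It also has amalgamation. Take the disjoint union of two structures over their common part, and add a new point $q$ to $Q$. On tuples $u$ lying in neither structure, define $f_{n,e}(u)$ by induction on $n$: it is $c_t$ if $H_{n,e,t}(u)$ holds for some (necessarily unique) $t < k$, and it is $q$ otherwise. Joint embedding follows by amalgamating over the constants.

So $\mathcal{K}_k$ has a Fra\"iss\'e limit. Its theory $T_k$ is axiomatized by the universal axioms and the extension axioms, and it eliminates quantifiers. The construction of the limit and the elimination are effective in $X$, uniformly in $k$, and so can be carried out in the base system.

We check that $T_k \subseteq T_{k+1}$. Let $B$ be a finite $L_k$-substructure of a model of $T_{k+1}$, and let $B \subseteq D \in \mathcal{K}_k$. The $L_{k+1}$-structure $B^+$ generated by $B$ has the same $P$-sort as $B$. Form the disjoint union of $B^+$ and $D$ over $B$. Put the new points of sort $P$ outside $R_k$, and define the functions of $L_{k+1} \setminus L_k$ arbitrarily on tuples containing a new point. The instances of (\ref{axiom}) with maximal index $k$ concern only tuples from $B^+$, and the earlier instances hold because $D \in \mathcal{K}_k$. So the union belongs to $\mathcal{K}_{k+1}$ and embeds into the model over $B^+$. This proves the extension axiom for $B \subseteq D$.

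Thus $T := \bigcup_k T_k$ is complete, is computable from $X$, and eliminates quantifiers. The sort $Q$ is infinite, and each subset of $Q$ definable without parameters is either cofinite or a finite set of constants.

Let $p$ be the type of an element $a$ lying in every $R_j$ such that the values $f_{n,e}(a,\ldots,a)$ are pairwise distinct. Which constants these values equal is dictated by (\ref{axiom}), and different pairs $(n,e)$ are never assigned the same constant. So $p$ is consistent and complete. It is computable from $X$, because $Z_n(a,\ldots,a) = \omega$ for $n \geq 1$.

\emph{Decoding.} Let $\Phi$ be the type of a total Morley sequence $\langle a_i \mid i < \omega \rangle$ for $p$, and put $X_n := Z_n(a_0 \ldots a_{2^n - 1})$. The sequence $\langle X_n \mid n < \omega \rangle$ is computable from $X \oplus \Phi$. We show that $X_{n+1} = X_n'$ for each $n$.

Let $v$ and $w$ be the first two consecutive blocks of $2^n$ terms. By indiscernibility, $Z_n(v) = Z_n(w) = X_n$. If $e \in X_n'$, then by (\ref{axiom}) the values $f_{n,e}(v)$ and $f_{n,e}(w)$ equal the same constant, so $e \in X_{n+1}$.

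Assume for a contradiction that $e \in X_{n+1}$ but $e \notin X_n'$. By indiscernibility, $f_{n,e}$ takes a single value on all increasing tuples of any realization $\bI$ of $\Phi$. Call this value $g(\bI)$. Indiscernibility also shows that this value does not change along a walk. By (\ref{axiom}), it is not a constant. Fix a model $N$. We claim that
\[
\Phi(\bI), \qquad \Phi(\bI'), \qquad \bI \equiv_N \bI', \qquad g(\bI) \neq g(\bI')
\]
are jointly consistent, which contradicts totality.

Let $\theta \in \Phi$. The set of values that $f_{n,e}(y_0 \ldots y_{2^n - 1})$ takes on solutions of $\theta$ is definable without parameters. In some model it contains an element that is not a constant, so it is cofinite. Hence $N$ contains infinitely many solutions of $\theta$ with distinct values. Given finitely many formulas over $N$, two of these solutions agree on all of them. The claim follows by compactness.
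\end{proof}

The two halves of the proof also give matching computability bounds. The type $\Phi$ built in the first half consists of the formulas in $\bigcup_n C_n$ that have no parameter variables. So a computable type in a decidable theory always has a total Morley sequence whose type is computable from $\emptyset^{(\omega)}$. By the second half with $X = \emptyset$, there is such a type for which the type of every total Morley sequence computes $\emptyset^{(\omega)}$.

Finally, we return to simple theories, that is, theories in which no formula has the tree property. A formula $\phi(y,c)$ \emph{$k$-divides over $B$} if it is consistent that there are $c_j \equiv_B c$, $j < \omega$, with $\{\phi(y,c_j) \mid j < \omega\}$ being $k$-inconsistent. A formula \emph{forks} if, in some elementary extension, it implies a finite disjunction of dividing formulas. Both notions are arithmetical in the type of the parameters. The upper bound below is Vasey's argument \cite{vasey}, combined with a version of Adler's rank proof of symmetry \cite{adler}. It stays within $\ACA$ because one arithmetical set of formulas describes independence at every stage of the construction.

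\begin{thm}\label{simple-strength}
The following are equivalent over $\WKL$:
\begin{enumerate}
\item\label{t-aca} $\ACA$.
\item\label{t-simple} If $T$ is simple and $p \in S(B)$ does not fork over $A \subseteq B$, then there is a $B$-indiscernible sequence $\langle a_i \mid i < \omega \rangle$ of realizations of $p$ such that no $\tp(a_i/Ba_{<i})$ forks over $A$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (\ref{t-aca}). Since $A$ is named, we take $A = \emptyset$. The extension property of nonforking holds by compactness, as the set of forking formulas over a given countable set exists. We first prove symmetry.

A \emph{$k$-chain for $a$ over $D$} is a finite list of formulas $\phi_i(y,c_i)$, all satisfied by $a$, such that each $\phi_i(y,c_i)$ $k$-divides over $Dc_{<i}$. A sublist of a chain is a chain. A chain of length $n$ in a single formula $\phi$ yields a $k$-inconsistent tree for $\phi$ of height $n$. Indeed, by downward induction on $i$, it is consistent that there is such a tree of height $n-i$ all of whose branches are consistent with $\{\phi(y,c_j) \mid j < i\}$. Hence, by simplicity, $k$-chains whose formulas come from a fixed finite set have bounded length.

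Suppose that $\tp(b/a)$ does not fork over $\emptyset$, but that some formula in $\tp(a/b)$ implies $\bigvee_{l < r} \psi_l(y,d_l)$, where each $\psi_l(y,d_l)$ $k$-divides over $\emptyset$. Take a $k$-chain $\langle \phi_i(y,c_i) \mid i < n \rangle$ for $a$ over $\emptyset$, with formulas among the $\psi_l$, of greatest possible length. By extension, we may assume that $\tp(b/ac_{<n})$ does not fork over $\emptyset$. Then $\tp(b/c_{\leq i})$ does not divide over $c_{<i}$. So a sequence starting with $c_i$ and witnessing that $\phi_i(y,c_i)$ $k$-divides over $c_{<i}$ can be chosen indiscernible over $bc_{<i}$, by compactness and Fact \ref{ramsey}. Thus we have a chain over $b$.

Let $d := d_0 \ldots d_{r-1}$. By induction on $i \leq n$, there is $d' \equiv_b d$ such that the first $i$ formulas form a chain over $bd'$; this is a consistency statement. For the step, use Fact \ref{ramsey} to replace $d'$ by a conjugate over $bc_{<i}$ such that the witnessing sequence for $\phi_i(y,c_i)$ is indiscernible over $bd'c_{<i}$. Now take $d'$ for $i = n$. Then $a$ satisfies some $\psi_l(y,d'_l)$. Placing this formula first gives a longer chain over $\emptyset$, a contradiction. This proves symmetry.

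Fix $a \models p$, and let $\Omega$ be the set of formulas $\phi(x;y)$ such that $\phi(x;a)$ forks over $\emptyset$. By symmetry and invariance, for any $a' \models p$ and any set $D$, the type $\tp(a'/D)$ does not fork over $\emptyset$ exactly when $[a'/D] \cap \Omega = \emptyset$. So a single partial type over $B$ expresses that $\langle y_i \mid i < \omega \rangle$ is an independent sequence of realizations of $p$. Its restriction to the first $m$ variables is consistent for every $m$, by extension and arithmetical induction. Independence passes to subsequences, so compactness and Fact \ref{ramsey} give (\ref{t-simple}).

Conversely, assume (\ref{t-simple}) and fix a set $X$. Let $T$ have sorts $P$ and $Q$, distinct constants $c_{e,s}$ in $Q$, and unary functions $f_e \colon P \to Q$ such that each map $(f_0, \ldots, f_{k-1}) \colon P \to Q^k$ is onto. This theory has effective quantifier elimination and is complete. Each of its finite reducts is interpretable in an infinite set with constants, so it is simple.

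Let $p(y)$ say that the $f_e(y)$ are pairwise distinct, that $f_e(y) = c_{e,s}$ if program $e$ with oracle $X$ halts in exactly $s$ steps, and that no other equation holds between an $f_e(y)$ and a constant. This is a complete type, computable from $X$. Any finite part of $p$ is satisfied by assigning suitable constants to all the $f_e(y)$. Over any model, such an assignment, together with the requirement that $y$ be a new element, determines a complete $\emptyset$-invariant type. An invariant type contains no forking formula, so $p$ does not fork over $\emptyset$.

Let $\langle a_i \mid i < \omega \rangle$ be given by (\ref{t-simple}), with $A = B = \emptyset$. If $e \in X'$, then $f_e(a_1) = f_e(a_0)$. If $e \notin X'$, then $p$ has infinitely many realizations with distinct values of $f_e$. In that case $f_e(y) = f_e(a_0)$ divides over $\emptyset$, so $f_e(a_1) \neq f_e(a_0)$. Thus $X'$ is computable from $\tp(a_0a_1)$, and (\ref{t-aca}) follows.
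\end{proof}

\end{document}
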